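\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\1}{\mathbf 1}
\newcommand{\II}{\mathrm{I\!I}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Sharp $L^p$ estimates for Steklov eigenfunctions on rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal $L^p$ growth exponent of Steklov eigenfunctions on Euclidean domains of class $C^{1,\alpha}$, for all $0\le\alpha\le1$, all $2\le p\le\infty$ and all dimensions. On $C^{1,1}$ domains Sogge's estimates hold with no loss, although the boundary metric is only Lipschitz. As $\alpha$ decreases, the exponent moves linearly from Sogge's exponent to the Sobolev exponent. For $0<\alpha<1$ we construct domains on which the bounds are attained by spectral clusters of unit width, and by individual eigenfunctions up to a power of the logarithm. We also show that convexity gives no improvement: in dimension three and higher there is a convex domain whose eigenfunctions attain the Sobolev bound up to a power of the logarithm.
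\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^{n+1}$, $n\ge1$, be a bounded connected Lipschitz domain with boundary $M$ and outward unit normal $\nu$. We write $\mathcal Hf$ for the harmonic extension of $f$, and $\N f=\partial_\nu\mathcal Hf$ for the Dirichlet-to-Neumann (DtN) operator. It is self-adjoint on $L^2(M)$ with discrete spectrum. If $\N e_\la=\la e_\la$, then $u_\la=\mathcal He_\la$ is a Steklov eigenfunction. We refer to \cite{CGGS} for a survey.

When $M$ is smooth, $\N$ is a pseudo-differential operator, and the work of Sogge \cite{Sogge} and Seeger--Sogge \cite{SeS} gives
\begin{equation}\label{sogge}
\|\1_{[\la-1,\la+1]}(\N)\|_{L^2(M)\to L^p(M)}\ls\la^{\sigma(p)},\qquad
\sigma(p)=\begin{cases}\frac{n-1}2(\frac12-\frac1p),&2\le p\le p_c,\\[2pt] \frac{n-1}2-\frac np,&p_c\le p\le\infty,\end{cases}
\end{equation}
where $p_c=\frac{2(n+1)}{n-1}$, and $p_c=\infty$ if $n=1$. This estimate underlies the interior $L^p$ bounds of Huang--Sire--Wang--Zhang \cite{HSWZ} and Wang--Zhang \cite{WZ}, whose proofs use the smoothness of $M$ through the symbol calculus. Roughness is known to change the behavior of the eigenfunctions. For instance, a single corner can destroy their rapid interior decay, see Galkowski--Wang \cite{GW} and Galkowski--Malagutti--Wang \cite{GMW}.

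In this paper we find how large a Steklov eigenfunction can be, given the regularity of the boundary. We cover the whole scale $C^{1,\alpha}$, $0\le\alpha\le1$, where $C^{1,0}$ means Lipschitz. The answer is the exponent
\begin{equation}\label{sigma}
\sigma_\alpha(p)=\alpha\,\sigma(p)+(1-\alpha)\,n\Big(\frac12-\frac1p\Big)=
\begin{cases}\big(n-\frac{(n+1)\alpha}2\big)(\frac12-\frac1p),&2\le p\le p_c,\\[2pt] n(\frac12-\frac1p)-\frac\alpha2,&p_c\le p\le\infty.\end{cases}
\end{equation}

\subsection{Upper bounds}

\begin{theorem}\label{thm1}
Let $0\le\alpha\le1$ and let $\Omega$ be of class $C^{1,\alpha}$. Then for $\la\ge1$ and $2\le p\le\infty$,
\begin{equation}\label{main}
\|\1_{[\la-\la^{1-\alpha},\,\la+\la^{1-\alpha}]}(\N)f\|_{L^p(M)}\ls\la^{\sigma_\alpha(p)}\|f\|_{L^2(M)}.
\end{equation}
\end{theorem}

In particular $\|u_\la\|_{L^\infty(\Omega)}\ls\la^{\frac{n-\alpha}2}\|e_\la\|_{L^2(M)}$. The case $\alpha=0$ is the classical Sobolev bound. For $0<\alpha\le1$ we know of no earlier improvement of that bound in this class. At $\alpha=1$ we recover \eqref{sogge}, and also the interior estimate proved for smooth boundaries in \cite{HSWZ,WZ}.

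\begin{corollary}\label{cor1}
If $\Omega$ is of class $C^{1,1}$, then for $\la\ge1$ and $2\le p\le\infty$,
\[
\|u_\la\|_{L^p(\Omega)}\ls\la^{-\frac1p}\|e_\la\|_{L^p(M)}\ls\la^{\sigma(p)-\frac1p}\|e_\la\|_{L^2(M)}.
\]
\end{corollary}

Let us compare this with the theory of rough metrics. Smith \cite{Smith} proved Sogge's estimates for the Laplacian of a $C^{1,1}$ metric. Smith--Sogge \cite{SS} showed that they fail for Lipschitz metrics, where the exponent is at least $\frac{2(n-1)}3(\frac12-\frac1p)$. Koch--Smith--Tataru \cite{KST} found the sharp exponents for H\"older metrics when $p\le p_c$ or $p=\infty$. The metric on a $C^{1,\alpha}$ boundary is only $C^\alpha$, so these results would predict a loss even for $\alpha=1$. Theorem \ref{thm1} is better because the metric is induced by an embedding: a normal displacement of $M$ changes it only to second order. The same cancellation appears in the rigidity of $C^{1,\alpha}$ isometric embeddings \cite{CDS}.

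We combine this cancellation with the Rellich identity, which Provenzano--Stubbe \cite{PS} and Girouard--Karpukhin--Levitin--Polterovich \cite{GKLP} used to compare Steklov and Laplace eigenvalues on $C^2$ and $C^{1,1}$ domains. Together they turn a DtN cluster into a Laplace quasimode on a smooth hypersurface which depends on $\la$ and, after rescaling, has bounded curvature. Dispersive estimates under a curvature bound were proved by Chen--Smith \cite{CS}. We need a uniform cluster estimate, and prove it directly with wave packets in the spirit of \cite{CS,KT,Smith}.

\subsection{Sharpness}
For $\alpha=1$, Theorem \ref{thm1} is sharp on the ball. For $\alpha<1$ the loss is real, even for a single eigenfunction.

\begin{theorem}\label{thm2}
Let $0<\alpha<1$. Let $\mathcal P$ be the range $[2,p_c]$ or, if $n\ge2$, the range $[p_c,\infty]$. There are a $C^{1,\alpha}$ domain, smooth except at one boundary point, a constant $c>0$, and DtN eigenfunctions $e_{\la_j}$ with $\la_j\to\infty$, such that for all $p\in\mathcal P$
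\begin{align}
\|\1_{[\la_j-1,\la_j+1]}(\N)\|_{L^2(M)\to L^p(M)}&\ge c\,\la_j^{\sigma_\alpha(p)},\label{low1}\\
\|e_{\la_j}\|_{L^p(M)}&\ge\la_j^{\sigma_\alpha(p)}(\log\la_j)^{-n-1}\|e_{\la_j}\|_{L^2(M)}.\label{low2}
\end{align}
\end{theorem}

When $n\ge2$ we have $\sigma_\alpha(p)>\sigma(p)$ for all $p>2$ and $\alpha<1$, and the same holds when $n=1$. So $C^{1,1}$ is the exact threshold for \eqref{sogge} in the H\"older scale. We do not know whether the logarithm in \eqref{low2} can be removed.

In our examples the boundary carries corrugations of height $\la^{-1-\alpha}$ at half the wavelength. They trap a wave by Bragg reflection within a distance of about $\la^{\alpha-1}$. Wavelength-scale oscillation of the coefficients also produces the localized examples of \cite{KST}. Here only the shape of the domain is free, and we solve for it to arbitrary order. To pass from quasimodes to true eigenfunctions we use a spectral flow argument, an idea taken from Hassell \cite{Has}.

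\subsection{Convex domains}
The $C^{1,1}$ condition bounds the curvature from both sides. A bound from one side gives nothing.

\begin{theorem}\label{thm3}
Let $n\ge2$. There are a bounded convex domain in $\R^{n+1}$ and DtN eigenfunctions $e_{\la_j}$ with $\la_j\to\infty$, such that for all $2\le p\le\infty$
\[
\|e_{\la_j}\|_{L^p(M)}\ge\la_j^{n(\frac12-\frac1p)}(\log\la_j)^{-n-1}\|e_{\la_j}\|_{L^2(M)}.
\]
\end{theorem}

These eigenfunctions come from Stokes edge waves (see \cite{Ursell}) running around tiny circular edges. Theorem \ref{thm3} shows that the exponent $\sigma_0(p)$ is optimal when $n\ge2$. For $n=1$, see Remark \ref{rem1}.

\subsection{Organization of the paper}
Section 2 collects facts about Lipschitz domains. Section 3 compares $\N$ with the Laplacian on a smooth hypersurface. Section 4 proves Theorem \ref{thm1} and Corollary \ref{cor1}. Section 5 proves Theorems \ref{thm2} and \ref{thm3}. The Appendix contains the kernel estimate used in Section 4.

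\subsection{Notations}
We write $X\ls Y$ if $X\le CY$ with $C$ independent of the frequency parameters, and $X\approx Y$ if also $Y\ls X$. Unlabelled norms and inner products are those of $L^2$ on the hypersurface under discussion. We put $\|f\|_\la^2=\|\nabla f\|^2+\la^2\|f\|^2$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. By $e_k$ we denote a real orthonormal eigenbasis of $\N$, with eigenvalues $\la_0\le\la_1\le\cdots$ and extensions $u_k$.

\section{Preliminaries}

The constants in \eqref{rellich}--\eqref{ultra} depend only on the Lipschitz character and the size of $\Omega$.

The domain of $\N$ is $H^1(M)$, and $\|\N f\|+\|f\|\approx\|f\|_{H^1(M)}$, see \cite{JK,Ver}. For $f\in H^1(M)$, $u=\mathcal Hf$ and any Lipschitz vector field $F$, we have the Rellich identity (see \cite[Section 3]{GKLP})
\begin{equation}\label{rellich}
\int_M\big(|\nabla u|^2F\cdot\nu-2(F\cdot\nabla u)\partial_\nu u\big)=\int_\Omega\big(|\nabla u|^2\dv F-2\,DF\nabla u\cdot\nabla u\big).
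\end{equation}
Dahlberg's $L^2$ bound for the nontangential maximal function \cite{Dah} gives
\begin{equation}\label{layer}
\int_{\{x\in\Omega:\,\dist(x,M)<t\}}|\mathcal Hf|^2\ls t\|f\|^2.
\end{equation}

The form $\int_\Omega|\nabla\mathcal Hf|^2$ is a Dirichlet form, and adding $\|f\|^2$ gives the square of an equivalent norm on $H^{1/2}(M)$. So $e^{-t\N}$ is a contraction on every $L^p$. The Nash inequality $\|f\|^{2+2/n}\ls\|f\|_{H^{1/2}}^2\|f\|_{L^1}^{2/n}$ and \cite[Section 2.4]{Dav} then give
\begin{equation}\label{ultra}
\|e^{-t\N}\|_{L^q\to L^p}\ls t^{-n(\frac1q-\frac1p)},\qquad 0<t\le1,\quad1\le q\le p\le\infty.
\end{equation}
Taking the trace, we get $\#\{k:\la_k\le\la\}\ls\la^n$ for $\la\ge1$.

Finally we recall how the spectrum depends on the domain. Pull the forms $a(u)=\int_\Omega|\nabla u|^2$ and $b(u)=\int_Mu^2$ back to a fixed domain by a bi-Lipschitz map. The numbers $(1+\la_k)^{-1}$ are the nonzero eigenvalues of the compact operator on $H^1$ that represents $b$ with respect to $a+b$. Standard perturbation theory \cite{Kato} gives two facts.
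\begin{itemize}
\item[(P1)] If the coefficients of the forms vary continuously in $L^\infty$, then the spectral subspace of a bounded interval whose endpoints are not eigenvalues varies continuously in $H^1$.
\item[(P2)] If $\Omega_\mu$ moves by the flow of a vector field $W_\mu$, smooth in all variables, then each $\la_k(\mu)$ is Lipschitz. For almost every $\mu$ there is an orthonormal eigenbasis with $\la_k'=a'(u_k)-\la_kb'(u_k)$. Hence
\[
|\la_k'|\ls\int_{\Omega_\mu}|DW_\mu||\nabla u_k|^2+\la_k\int_{\partial\Omega_\mu}|DW_\mu|e_k^2.
\]
\end{itemize}

\section{Comparison with a smooth hypersurface}

In this section $\Omega$ is of class $C^{1,\alpha}$ with $0<\alpha\le1$, and $\la$ is large.

\begin{lemma}\label{lemR}
For $f,g\in H^1(M)$ we have
\begin{equation}\label{weak}
|\langle\nabla f,\nabla g\rangle-\la^2\langle f,g\rangle|\ls\big(\|(\N-\la)f\|+\la^{1-\alpha}\|f\|\big)\|g\|_\la.
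\end{equation}
The constant depends only on the constants in Section 2 and the $C^\alpha$ norm of $\nu$.
\end{lemma}

\begin{proof}
Extend $\nu$ to a $C^\alpha$ vector field on $\R^{n+1}$ and mollify it at scale $1/\la$. The resulting field $F$ satisfies $|F-\nu|\ls\la^{-\alpha}$ on $M$ and $|DF|\ls\la^{1-\alpha}$. By \eqref{rellich},
\[
\big|\|\nabla f\|^2-\|\N f\|^2\big|\ls\la^{-\alpha}(\|\nabla f\|^2+\|\N f\|^2)+\la^{1-\alpha}\langle\N f,f\rangle\ls\la^{-\alpha}\|f\|_\la^2.
\]
Polarization gives $|\langle\nabla f,\nabla g\rangle-\langle\N f,\N g\rangle|\ls\la^{-\alpha}\|f\|_\la\|g\|_\la$. To conclude, use
\[
\langle\N f,\N g\rangle-\la^2\langle f,g\rangle=\langle(\N-\la)f,(\N+\la)g\rangle
\]
and $\|f\|_\la\ls\|(\N-\la)f\|+\la\|f\|$.
\end{proof}

The next lemma contains the cancellation mentioned in the introduction. The error is $t^{2\alpha}$ rather than $t^\alpha$.

\begin{lemma}\label{lemS}
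For small $t>0$ there is a smooth closed hypersurface $S\subset\R^{n+1}$, with unit normal $\nu_S$ and second fundamental form $\II$, such that
\begin{equation}\label{Sbounds}
|\nu_S(y)-\nu_S(z)|\ls t^{\alpha-1}|y-z|\quad(y,z\in S),\qquad|\nabla^k\II|\le C_kt^{\alpha-1-k}\quad(k\ge0).
\end{equation}
Moreover, there is a $C^1$ diffeomorphism $\Xi:S\to M$ with $|d\Xi(v)|^2=(1+O(t^{2\alpha}))|v|^2$.
\end{lemma}

\begin{proof}
Let $\rho\in C^{1,\alpha}(\R^{n+1})$ be a defining function of $\Omega$, equal to $1$ near infinity. Let $\rho_t$ be its convolution with an even mollifier at scale $t$. Then
\[
|\rho_t-\rho|\ls t^{1+\alpha},\qquad|\nabla\rho_t-\nabla\rho|\ls t^\alpha,\qquad|\partial^{k+2}\rho_t|\le C_kt^{\alpha-1-k}.
\]
The set $S=\{\rho_t=0\}$ lies within $O(t^{1+\alpha})$ of $M$, and $|\nabla\rho_t|\approx1$ on it. This gives \eqref{Sbounds} with $\nu_S=\nabla\rho_t/|\nabla\rho_t|$.

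For $y\in S$, the function $s\mapsto\rho(y+s\nu_S(y))$ has derivative $\approx1$ on a fixed interval about $0$. So it has a unique zero $w(y)=O(t^{1+\alpha})$ there, and $w$ is $C^1$. Put $\Xi(y)=y+w(y)\nu_S(y)$. The vector
\[
d\Xi(v)=\big(v+w\,d\nu_S(v)\big)+dw(v)\,\nu_S
\]
is orthogonal to $\nabla\rho(\Xi(y))=|\nabla\rho_t(y)|\nu_S(y)+O(t^\alpha)$. Its first term is tangent to $S$, so $dw=O(t^\alpha)$. Also $w\,d\nu_S=O(t^{2\alpha})$. The estimate for $|d\Xi(v)|^2$ follows from Pythagoras' theorem.

Every $x\in M$ is within $O(t^{1+\alpha})$ of $S$, so it is the image of its nearest point on $S$. Suppose that $\Xi(y)=\Xi(z)$. Taylor's formula for $\rho_t$ gives $|\nu_S(y)\cdot(y-z)|\ls t^{\alpha-1}|y-z|^2$, and likewise at $z$. Taking the inner product of $y-z=w(z)\nu_S(z)-w(y)\nu_S(y)$ with $y-z$, we get $|y-z|^2\ls t^{2\alpha}|y-z|^2$. Hence $y=z$.
\end{proof}

\begin{lemma}\label{lemT}
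Take $t=\la^{-1/2}$ in Lemma \ref{lemS}, and let $P=\sqrt{-\Delta_S}$. For $f\in H^1(M)$ and $\tilde f=f\circ\Xi$,
\[
\|(P-\la)\tilde f\|_{L^2(S)}\ls\|(\N-\la)f\|_{L^2(M)}+\la^{1-\alpha}\|f\|_{L^2(M)}.
\]
\end{lemma}

\begin{proof}
Transplanting the left side of \eqref{weak} to $S$ changes it by $O(\la^{-\alpha}\|f\|_\la\|g\|_\la)$. So \eqref{weak} holds with its left side computed on $S$. Choose $g\circ\Xi=(P+\la)^{-1}(P-\la)\tilde f$. Then the left side equals $\|(P-\la)\tilde f\|^2$, and $\|g\|_\la\ls\|(P-\la)\tilde f\|$.
\end{proof}

\section{Upper bounds}

Let $\eps_0=\eps_0(n)>0$ be the small constant of the following lemma, which is proved in the Appendix.

\begin{lemma}\label{lemK}
Let $\omega\ge1$, and let $S\subset\R^{n+1}$ be a smooth closed hypersurface with unit normal $\nu$ such that
\begin{equation}\label{Homega}
|\nu(y)-\nu(z)|\le\eps_0\omega^{-1}|y-z|,\qquad|\nabla^k\II|\le C_k\omega^{-1}\quad(k\ge0).
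\end{equation}
Let $b\in C_0^\infty([-1,1])$, and suppose that either $b=0$ on $[-\frac14,\frac14]$ or $\omega=1$. Then the kernel of
\[
B_b=\int b(t)e^{it(\Delta_S+\omega^2)/2}\,dt
\]
is $O(\omega^{-1})$. The constant depends only on $n$, finitely many $C_k$, and finitely many seminorms of $b$.
\end{lemma}

\begin{prop}\label{propS}
Let $\La$ be large, and let $S\subset\R^{n+1}$ be a smooth closed hypersurface such that
\begin{equation}\label{HLa}
|\nu(y)-\nu(z)|\le\eps_0|y-z|,\qquad|\nabla^k\II|\le C_k\La^{k/2}\quad(k\ge0).
\end{equation}
Then, with $P=\sqrt{-\Delta_S}$ and a constant depending only on $n$ and the $C_k$,
\[
\|f\|_{L^{p_c}(S)}\ls\La^{\sigma(p_c)}\big(\|f\|+\|(P-\La)f\|\big).
\]
\end{prop}

\begin{proof}
If $n=1$, then $S$ is a union of closed curves of length $\gs1$, and the claim follows from Fourier series and Cauchy--Schwarz. Let $n\ge2$ and $p=p_c$, so that $\sigma(p)=1/p$. We follow the Stein--Tomas argument, with the endpoint treated as in Bak--Seeger \cite{BS}. Put
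\[
\A=\frac{P^2-\La^2}{2\La},\qquad T^b_\delta=\int b(t/\delta)e^{-it\A}dt=\delta\,\hat b(\delta\A).
\]
Call $T^b_\delta$ a \emph{piece of scale} $\delta$ if $\La^{-1}\le\delta\le1$, $b\in C_0^\infty([-1,1])$, and either $b=0$ on $[-\frac14,\frac14]$ or $\delta=\La^{-1}$. A piece satisfies
\begin{equation}\label{piece}
\|T^b_\delta\|_{L^2\to L^2}\ls\delta,\qquad\|T^b_\delta\|_{L^1\to L^\infty}\ls(\La/\delta)^{\frac{n-1}2}.
\end{equation}
The first bound is clear. For the second, dilate $S$ by $1/r$, where $r=(\delta/\La)^{1/2}$, and put $\omega=\La r$. Since $r\omega=\delta\le1$ and $r\La^{1/2}\le1$, the dilated hypersurface satisfies \eqref{Homega}. On it $\delta\A=-(\Delta+\omega^2)/2$. By Lemma \ref{lemK} the kernel of $T_\delta^b$ is $O(\delta r^{-n}\omega^{-1})=O(r^{1-n})$, as claimed.

Let $\psi\in C_0^\infty([-2,2])$ and $\La^{-1}\le\delta\le\frac18$. A dyadic partition in $t$ writes $T^\psi_\delta$ as a sum of pieces of scales $\delta'=2^j/\La\le8\delta$, whose profiles $b$ form a bounded set in $C_0^\infty$. So for $|f|\le\1_E$,
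\[
|\langle T^\psi_\delta f,f\rangle|\ls\sum_{\delta'}\min\big\{(\La/\delta')^{\frac{n-1}2}|E|^2,\ \delta'|E|\big\}\ls\La^{2/p}|E|^{2/p'}.
\]
We have $(T^b_\delta)^*T^b_\delta=\delta T^\psi_\delta$ with $\hat\psi=|\hat b|^2$. Therefore every piece of scale $\delta\le\frac18$ satisfies
\begin{equation}\label{piece2}
\|T^b_\delta f\|\ls\delta^{1/2}\La^{1/p}|E|^{1/p'},\qquad|f|\le\1_E.
\end{equation}

Now fix $\psi\in C_0^\infty([-1,1])$ with $\hat\psi\ge0$ and $\hat\psi\ge1$ on $[-1,1]$, and let $T=T^\psi_{1/64}$. Its pieces have scales at most $\frac18$. If $|f|\le\1_E$ and $|g|\le\1_F$, then \eqref{piece} and \eqref{piece2} give
\[
|\langle Tf,g\rangle|\ls\sum_\delta\min\big\{(\La/\delta)^{\frac{n-1}2}|E||F|,\ \delta^{\frac12}\La^{\frac1p}|E|^{\frac1{p'}}|F|^{\frac12}\big\}\ls\La^{\frac2p}|E|^{\frac1{p'}+\gamma}|F|^{\frac1{p'}-\gamma},
\]
with $\gamma=1/(np)$. Since $T$ is self-adjoint, we may also exchange $E$ and $F$. Any $f\in L^{p'}$ can be written as $\sum c_kf_k$, with $|f_k|\ls2^{-k/p'}$, $|\supp f_k|\ls2^k$ and $\|c\|_{\ell^{p'}}\ls\|f\|_{L^{p'}}$, see \cite[Lemma 5.1]{KeT}. Write $g=\sum d_lg_l$ in the same way. As $p'\le2$,
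\[
|\langle Tf,g\rangle|\ls\La^{2/p}\sum_{k,l}2^{-\gamma|k-l|}|c_k||d_l|\ls\La^{2/p}\|f\|_{L^{p'}}\|g\|_{L^{p'}}.
\]
Since $T\gs\1_{[\La-\frac12,\La+\frac12]}(P)$, this projector has $L^2\to L^p$ norm $O(\La^{1/p})$.

The hypothesis \eqref{HLa} also holds at every frequency $\mu\ge\La/2$, with comparable constants. So the projector on $[\mu-\frac12,\mu+\frac12]$ has norm $O(\mu^{1/p})$. As $2/p<1$, we have $\sum_{\mu\ge\La/2}\mu^{2/p}\langle\mu-\La\rangle^{-2}\ls\La^{2/p}$, where $\mu$ runs over the integers. By Cauchy--Schwarz, the claim holds for the part of $f$ with $P\ge\La/2$.

For the remaining part, \eqref{piece} applied to $T^\psi_{1/\La}$ gives $\|\1_{[0,\La]}(P)\|_{L^2\to L^\infty}\ls\La^{n/2}$. By interpolation,
\[
\|\1_{[0,\La/2]}(P)f\|_{L^p}\ls\La^{\frac n{n+1}}\La^{-1}\|(P-\La)f\|\le\|(P-\La)f\|.\qedhere
\]
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm1}.}
Let $f$ be in the range of the projector in \eqref{main}. Then $f=e^{-\N/\la}g$, with $g$ in the same range and $\|g\|\le e^2\|f\|$. If $\alpha=0$ or $\la$ is bounded, the theorem follows from \eqref{ultra}. So assume that $\alpha>0$ and $\la$ is large.

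Take $S$ and $\tilde f$ from Lemma \ref{lemT}. Put $\ell=c\la^{\alpha-1}$ and $\La=\ell\la=c\la^\alpha$, with $c$ small. By \eqref{Sbounds}, the normal of the dilate $\ell^{-1}S$ has Lipschitz constant $O(\ell\la^{(1-\alpha)/2})\le\eps_0$. Its second fundamental form satisfies
\[
|\nabla^k\II|\le C_k\ell^{k+1}\la^{\frac{1-\alpha+k}2}\le C_k(\ell\la^{1/2})^k\le C_k\La^{k/2}.
\]
So Proposition \ref{propS} applies. Scaling back and using Lemma \ref{lemT}, we get
\[
\|\tilde f\|_{L^{p_c}(S)}\ls\ell^{-n(\frac12-\frac1{p_c})}\La^{\sigma(p_c)}\big(\|\tilde f\|+\ell\|(P-\la)\tilde f\|\big)\ls\la^{\sigma_\alpha(p_c)}\|f\|.
\]
This is \eqref{main} for $p=p_c$. For $p<p_c$ we interpolate with $L^2$. For $p>p_c$ we use the semigroup as in \cite{HSWZ}: by \eqref{ultra},
\[
\|f\|_{L^p}\ls\la^{n(\frac1{p_c}-\frac1p)}\|g\|_{L^{p_c}}\ls\la^{\sigma_\alpha(p)}\|f\|.\tag*{\qed}
\]

\noindent\textbf{Proof of Corollary \ref{cor1}.}
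On a $C^{1,1}$ domain the Dirichlet problem has $H^2$ regularity \cite{Gri}. By duality,
\[
\|\mathcal Hf\|_{L^2(\Omega)}\ls\|f\|_{H^{-1/2}(M)}\approx\|(1+\N)^{-1/2}f\|.
\]
So $\mathcal H(I-e^{-\N/\la})$ has norm $O(\la^{-1/2})$ from $L^2(M)$ to $L^2(\Omega)$. By the maximum principle its norm from $L^\infty(M)$ to $L^\infty(\Omega)$ is at most $2$. Interpolate, apply the result to $e_\la$, and use Theorem \ref{thm1}.\qed

\section{Localized eigenfunctions}

We use coordinates $(x,y)\in\R^n\times\R$. Fix a bounded convex domain $\Omega_0\subset\{y<0\}$ which is invariant under $O(n)$ acting on $x$ and contains the cylinder $Z=\{|x|<1,\ -1<y<0\}$. For Theorem \ref{thm2} we take $\Omega_0$ smooth, and for Theorem \ref{thm3} we take $\Omega_0=Z$.

Let $h(x)$ vanish for $|x|\ge1$, with $\|h\|_{W^{1,\infty}}\le\frac1{10}$. Let $\Omega_h$ be the image of $\Omega_0$ under $(x,y)\mapsto(x,y+(1+y)_+h(x))$. Its top face is the graph of $h$, and we identify subsets of this face with their projections to $\R^n$. The constants of Section 2 are uniform in $h$.

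In one of our examples, $h$ is radial and we work only with $O(n)$-invariant functions and their eigenvalues. Everything in the next subsection applies to that setting without change.

\subsection{From quasimodes to eigenfunctions}

\begin{lemma}\label{lemA}
Let $\Omega_\mu$, $\la\le\mu\le2\la$, be domains of the form $\Omega_h$, with boundaries $M_\mu$. Assume the following.
\begin{itemize}
\item[(a)] $\Omega_\mu$ moves by the flow of a smooth field $W_\mu$. This field satisfies $|DW_\mu|\le C_0\la^{-1}\log\la$ and is supported within distance $C_0\la^{-1}\log\la$ of $M_\mu$.
\item[(b)] For each $\mu$ there is $v\in H^1(\Omega_\mu)$ with nonzero trace such that, for all $w\in H^1(\Omega_\mu)$,
\[
\Big|\int_{\Omega_\mu}\nabla v\cdot\nabla w-\mu\int_{M_\mu}vw\Big|\le\la^{-n-2}\|v\|_{L^2(M_\mu)}\|w\|_{H^1(\Omega_\mu)}.
\]
\end{itemize}
Let $I_\mu=[\mu-\la^{-n},\mu+\la^{-n}]$, and let $N_\mu$ be the number of eigenvalues of $\Omega_\mu$ in $I_\mu$. Let $E_\mu$ be the set of points of $M_\mu$ within distance $\la^{-1}\log^2\la$ of $\supp W_\mu$. If $\la$ is large depending on $C_0$, then
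\begin{equation}\label{close}
\|v-\1_{I_\mu}(\N)v\|\ls\la^{-3/2}\|v\|\qquad\text{for all }\mu,
\end{equation}
and there is some $\mu$ for which
\begin{equation}\label{avg}
1\le N_\mu\le C(C_0)\log\la\sum_{\la_k\in I_\mu}\int_{E_\mu}e_k^2.
\end{equation}
\end{lemma}

\begin{proof}
Testing (b) with finite sums $w=\sum c_ku_k$ gives
\[
\sum_k\frac{(\la_k-\mu)^2}{1+\la_k}\langle v,e_k\rangle^2\ls\la^{-2n-4}\|v\|^2.
\]
The fraction is $\gs\la^{-2n-1}$ when $\la_k\notin I_\mu$. This proves \eqref{close}, and shows that $N_\mu\ge1$ for all $\mu$.

For each $k$, the chain rule gives
\[
\Big|\int_\la^{2\la}\1_{I_\mu}(\la_k(\mu))\,(\la_k'(\mu)-1)\,d\mu\Big|\le2\la^{-n}.
\]
The integrand vanishes identically except for $O(\la^n)$ values of $k$. Hence the integral of $N_\mu-\sum_{\la_k\in I_\mu}\la_k'$ is $O(1)$, while $\int N_\mu\,d\mu\ge\la$. So there is a $\mu$ at which (P2) holds and
\begin{equation}\label{fast}
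\sum_{\la_k\in I_\mu}\la_k'\ge\tfrac12N_\mu.
\end{equation}

Let $0\le\chi\le1$ equal $1$ on $\supp W_\mu$ and vanish at distance $\ge\la^{-1}\log^2\la$ from it, with $|\nabla\chi|\le\la/\log^2\la$. Test the equation for $u_k$ with $\chi^2u_k$ and use \eqref{layer}. For $\la_k\in I_\mu$ we get
\[
\int_{\Omega_\mu}\chi^2|\nabla u_k|^2\le2\la_k\int_{M_\mu}\chi^2e_k^2+4\int_{\Omega_\mu}|\nabla\chi|^2u_k^2\ls\la\int_{E_\mu}e_k^2+\frac\la{\log^2\la}.
\]
By (P2), $|\la_k'|\ls\log\la\int_{E_\mu}e_k^2+1/\log\la$. Inserting this in \eqref{fast} gives \eqref{avg}.
\end{proof}

We build each domain in stages $h^{(0)}=0,h^{(1)},h^{(2)},\dots$ At stage $j$ we add an increment that can be made arbitrarily small in $W^{1,\infty}$. We also produce a short interval $I$ at an arbitrarily large height $\approx\la$, together with lower bounds for quantities of the form
\begin{equation}\label{stable}
\|\1_E\1_I(\N)\|_{L^2\to L^2}\qquad\text{or}\qquad\frac1{\#\{k:\la_k\in I\}}\sum_{\la_k\in I}\int_Ee_k^2,
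\end{equation}
where $E$ is a subset of the top face. Enlarge $I$ slightly, so that it contains the same eigenvalues, all in its interior. By (P1), the quantities \eqref{stable} are then continuous at $h^{(j)}$ as functions of $h\in W^{1,\infty}$. If the later increments are chosen small enough, the lower bounds of every stage hold up to a factor $2$ for the limit $h=\lim h^{(j)}$.

H\"older's inequality
\begin{equation}\label{holder}
\|f\|_{L^p}\ge|E|^{\frac1p-\frac12}\|f\|_{L^2(E)}
\end{equation}
turns the first quantity in \eqref{stable} into a lower bound for the projector. It turns the second into a lower bound for one eigenfunction, for all $p$ at once. So it is enough to describe one stage. In the eigenfunction bounds we always have a positive power of $\log\la$ to spare, so there the constants may depend on the stage.

\subsection{Bragg gratings}
We first work at frequency $1$, below the graph of a function $h$ on $\R^n$. The Steklov condition $\partial_\nu u=u$ reads $\mathcal R(u,h)=0$, where
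\[
\mathcal R(u,h)=\big[\partial_yu-\nabla h\cdot\nabla_xu-(1+|\nabla h|^2)^{1/2}u\big]_{y=h(x)}.
\]
Let $\eps>0$ be small. We consider two cases, each with a fast variable $s$, a slow variable $X$, an envelope $m$ and a leading term $u_0$.

\smallskip
\noindent\emph{Case B (beam).} Write $x=(x_1,x')$ and put
\[
s=x_1,\qquad X=(\eps x_1,\eps^{1/2}x'),\qquad m=e^{-\langle X\rangle},\qquad u_0=me^y\cos s.
\]
\emph{Case R (radial, $n\ge2$).} Write $r=|x|$. Let $A(X)>0$ be smooth, equal to $1$ for $X\le1$ and to $e^{-X}$ for $X\ge2$. Put
\[
s=r-\tfrac{(n-1)\pi}4,\qquad X=\eps r,\qquad m=A(X)r^{-\frac{n-1}2},\qquad u_0=A(X)e^yJ(r),
\]
where $J(r)=\sqrt{\pi/2}\,r^{1-n/2}J_{n/2-1}(r)$. The function $e^yJ(r)$ is harmonic and $J(0)\ne0$. For $r\ge1$,
\begin{equation}\label{bessel}
J(r)=r^{-\frac{n-1}2}\operatorname{Re}\big(e^{is}(1+\beta(r))\big),\qquad|\beta^{(k)}(r)|\le C_kr^{-1-k}.
\end{equation}

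\begin{lemma}\label{lemB}
For each $N\ge1$ and all small $\eps$ there are smooth real functions $h(x)$ and $u(x,y)$ such that, for $y\le1$ and all multi-indices $\kappa$,
\[
|\partial^\kappa h|\le C_\kappa\eps,\quad|u-u_0|+|\nabla(u-u_0)|\ls\eps me^{y/2},\quad|\Delta u|\ls\eps^Nme^{y/2},\quad|\mathcal R(u,h)|\ls\eps^Nm.
\]
In Case R, $h$ and $u$ are radial in $x$, and $h=0$, $u=u_0$ for $X\le1$.
\end{lemma}

\begin{proof}
A \emph{coefficient} is a smooth complex function $a(X)$, possibly depending on $\eps$, which is bounded with all its derivatives uniformly in $X$ and $\eps$. In Case R we also require $a=0$ for $X\le1$. Let $\mathcal U$, $\mathcal B$ and $\mathcal G$ consist of the real parts of finite sums of terms
\[
m\,a(X)\,y^le^{|k|y+iks}\ \ (k\text{ odd}),\qquad m\,a(X)e^{iks}\ \ (k\text{ odd}),\qquad a(X)e^{iks}\ \ (k\text{ even}),
\]
respectively, with ranges of $k$ and $l$ independent of $\eps$. The derivative $\partial_s$ is taken with $X$ and $m$ fixed. We have $\mathcal G\mathcal B\subset\mathcal B$. The $X$-derivatives of $\log m$ are bounded on the supports of the coefficients, so
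\begin{gather*}
\Delta w-(\partial_s^2+\partial_y^2)w\in\eps\,\mathcal U\quad(w\in\mathcal U),\\
\nabla g\cdot\nabla_xw-\partial_sg\,\partial_sw\in\eps\mathcal B\quad(g\in\mathcal G,\ w\in\mathcal B).
\end{gather*}
Also $\Delta u_0\in\eps\,\mathcal U$ and $\partial_yu_0=u_0$. In Case R, \eqref{bessel} shows that on $X\ge1$ the difference $u_0-me^y\cos s$ is $\eps$ times a term of the form defining $\mathcal U$.

Let $u\in u_0+\eps\,\mathcal U$ and $h\in\eps\mathcal G$. Let $\mathcal R_N(u,h)$ be the Taylor polynomial of $\mathcal R$ of degree $N$ in $(h,\nabla h)$. Then $\mathcal R_N\in\eps\mathcal B$ and $\mathcal R-\mathcal R_N=O(\eps^Nm)$. We show by induction on $j$ that $u$ and $h$ can be chosen so that
\begin{equation}\label{ind}
\Delta u\in\eps^j\mathcal U,\qquad\mathcal R_N(u,h)\in\eps^j\mathcal B.
\end{equation}
The case $j=N$ proves the lemma. For $j=1$ take $(u_0,0)$.

Assume \eqref{ind}, and replace $(u,h)$ by $(u+\eps^jw,\,h+\eps^jg)$ with $w\in\mathcal U$ and $g\in\mathcal G$. Modulo $\eps^{j+1}\mathcal U$ and $\eps^{j+1}\mathcal B$, the two quantities in \eqref{ind} change by
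\[
\eps^j(\partial_s^2+\partial_y^2)w\qquad\text{and}\qquad\eps^j\big[(\partial_yw-w)|_{y=0}+m\,\partial_sg\,\sin s\big].
\]
On $q(y)e^{|k|y+iks}$ the operator $\partial_s^2+\partial_y^2$ acts as $q\mapsto q''+2|k|q'$, which is surjective on polynomials. So we can choose $w$ to cancel the interior error. It remains to cancel an arbitrary element of $\mathcal B$ in the bracket.

If $g=a\cos2s+b\sin2s$ with real coefficients $a,b$, then
\[
\partial_sg\,\sin s=-(a\cos s+b\sin s)+(a\cos3s+b\sin3s).
\]
So a choice of $g$ removes the harmonics $k=\pm1$. Adding $m\,c(X)e^{|k|y+iks}$ to $w$ does not change $(\partial_s^2+\partial_y^2)w$, and it adds $(|k|-1)m\,c\,e^{iks}$ to the bracket. This removes all harmonics with $|k|\ge3$, and completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
We use Case B for $\mathcal P=[2,p_c]$. For $\mathcal P=[p_c,\infty]$ we use Case R and work with invariant functions.

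Suppose that $h^{(j-1)}$ is smooth and vanishes in a ball about the origin. In Case R let $x_0=0$. In Case B let $x_0\ne0$ be a point of this ball with $|x_0|<1/j$. Let $\la$ be large and
\[
\eps=\la^{-\alpha},\qquad L=K\log\la.
\]
Fix $\chi\in C_0^\infty((-2,2))$ with $\chi=1$ on $[-1,1]$. With $h,u$ from Lemma \ref{lemB}, put
\[
\tilde h=\chi(|X|/2L)\,h,\qquad\tilde v=\chi(|X|/L)\,\chi(y/L)\,u.
\]
For $\la\le\mu\le2\la$, keeping $\eps$ and $L$ fixed, define
\[
g_\mu(x)=\mu^{-1}\tilde h(\mu(x-x_0)),\qquad v(x,y)=\tilde v(\mu(x-x_0),\mu y),\qquad\Omega_\mu=\Omega_{h^{(j-1)}+g_\mu}.
\]
We will take $h^{(j)}=h^{(j-1)}+g_\mu$ for the value of $\mu$ given by Lemma \ref{lemA}.

\smallskip
\noindent\emph{Regularity.}
We have $|\nabla g_\mu|\ls\eps$ and $|\nabla^2g_\mu|\ls\eps\la$. So $g_\mu$ is small in $W^{1,\infty}$, and the $C^\alpha$ seminorm of $\nabla g_\mu$ is $O(\eps\la^\alpha)=O(1)$. Its support lies within $O(\la^{\alpha-1}\log\la)$ of $x_0$. For large $\la$ this support avoids the origin and the earlier supports. The constants $N$ and $K$ will depend only on $n$ and $\alpha$. Hence the increments have disjoint supports shrinking to the origin and are uniformly bounded in $C^{1,\alpha}$. Their sum is $C^{1,\alpha}$, and is smooth away from the origin.

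\smallskip
\noindent\emph{The hypotheses of Lemma \ref{lemA}.}
Take $W_\mu=\partial_\mu g_\mu(x)\chi(\la y)\partial_y$. Here $\partial_\mu g_\mu=\mu^{-2}(z\cdot\nabla\tilde h-\tilde h)(z)$ with $z=\mu(x-x_0)$, and $|z|\ls L/\eps$ on the support. So $|DW_\mu|\ls L/\la$, which gives (a).

The functions $\Delta\tilde v$ (below the graph) and $\mathcal R(\tilde v,\tilde h)$ are $O(\eps^N+e^{-L/2})$, on sets of measure at most $\la^{n+1}$. The $L^2$ norm of $\tilde v$ on the graph is $\gs1$. Rescaling costs only a fixed power of $\la$. So Green's formula gives (b) once $N$ and $K$ are large enough.

\smallskip
\noindent\emph{Proof of \eqref{low1}.}
In Case B let $E^0$ be the set where $|X|\le1$, with $X$ evaluated at $\mu(x-x_0)$, and let $\tau=1$. In Case R let $E^0=\{|x|\le1/\mu\}$ and $\tau=\eps$. Then $|E^0|\approx\la^{-n}\eps^{-(n+1)/2}$ in Case B, and $|E^0|\approx\la^{-n}$ in Case R. In both cases Lemma \ref{lemB} gives $\|v\|_{L^2(E^0)}^2\gs\tau\|v\|^2$. For Case R, note that the integral of $\tilde v^2$ over the graph is $O(1/\eps)$. By \eqref{close},
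\begin{equation}\label{core}
\|\1_{E^0}\1_{I_\mu}(\N)\|_{L^2\to L^2}\gs\tau^{1/2},
\end{equation}
with a constant independent of the stage. By \eqref{sigma},
\[
\tau^{1/2}|E^0|^{\frac1p-\frac12}\approx\la^{\sigma_\alpha(p)},\qquad p\in\mathcal P.
\]
So \eqref{low1} follows from \eqref{holder}.

\smallskip
\noindent\emph{Proof of \eqref{low2} in Case B.}
The set $E_\mu$ is contained in $\{|X|\le5L\}$, so $|E_\mu|\ls|E^0|\log^n\la$. By \eqref{avg}, the mean of $\int_{E_\mu}e_k^2$ over $\la_k\in I_\mu$ is $\gs1/\log\la$. Then \eqref{holder} gives an eigenfunction with
\[
\|e_k\|_{L^p}\gs\la^{\sigma_\alpha(p)}(\log\la)^{-\frac{n+1}2}.
\]

\noindent\emph{Proof of \eqref{low2} in Case R.}
Here we first bound $N_\mu$. Let $f$ be an invariant function with spectrum in $I_\mu$ and $\|f\|=1$. Let $\chi_0(x)$ be a radial cutoff, independent of $\la$, which equals $1$ near the origin and is supported where $h^{(j-1)}=0$. Regard $F=\chi_0f$ as a function on $\R^n$.

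Lemma \ref{lemR} holds on $M_\mu$ with a constant independent of $\la$. On $\supp\chi_0$ the metric is Euclidean up to $O(\eps^2)$, and commuting $\chi_0$ with the gradients costs $O(\|g\|_\mu)$. Therefore
\[
\Big|\int_{\R^n}\nabla F\cdot\nabla g-\mu^2Fg\Big|\ls\la^{1-\alpha}\|g\|_\mu,\qquad g\in H^1(\R^n).
\]
As in Lemma \ref{lemT}, this implies $\|(\sqrt{-\Delta}-\mu)F\|_{L^2(\R^n)}\ls\la^{1-\alpha}$. We now use radial Fourier inversion, the bound $|J(r)|\ls r^{-(n-1)/2}$, and Cauchy--Schwarz:
\[
|F(x)|^2\ls|x|^{1-n}\Big(\int_0^\infty|\hat F(\rho)|\rho^{\frac{n-1}2}d\rho\Big)^2\ls|x|^{1-n}\int\langle\la^{\alpha-1}(\rho-\mu)\rangle^{-2}d\rho\ls\la^{1-\alpha}|x|^{1-n}.
\]
Taking the supremum over $f$, we get $\sum_{\la_k\in I_\mu}e_k(x)^2\ls\la^{1-\alpha}|x|^{1-n}$ on $E_\mu$. Since $E_\mu\subset\{|x|\ls\la^{\alpha-1}\log\la\}$, the sum in \eqref{avg} is $O(\log\la)$. Thus $N_\mu\ls\log^2\la$.

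On the other hand, the Hilbert--Schmidt norm dominates the operator norm, so \eqref{core} gives $\sum_{\la_k\in I_\mu}\int_{E^0}e_k^2\gs\eps$. Hence the mean of $\int_{E^0}e_k^2$ over $\la_k\in I_\mu$ is $\gs\eps/\log^2\la$. By \eqref{holder}, some eigenfunction satisfies $\|e_k\|_{L^p}\gs\la^{\sigma_\alpha(p)}/\log\la$. This completes the proof.\qed

\begin{remark}\label{rem1}
Run Case B with $\alpha=1/(j+1)$ at stage $j$. The increments can still be made arbitrarily small in $C^1$. In every dimension, including $n=1$, we get a $C^1$ domain with
\[
\|e_{\la_j}\|_{L^p}\ge\la_j^{n(\frac12-\frac1p)-o(1)}\|e_{\la_j}\|_{L^2},\qquad2\le p\le\infty.
\]
\end{remark}

\subsection{Proof of Theorem \ref{thm3}}
We first construct a quasimode on the truncated cone
\[
D_\theta=\{y<-\theta\max(|x|,1)\},\qquad\theta>0\text{ small}.
\]
In the half-plane with coordinates $(r,y)$, $r=|x|$, its section has a corner at $q=(1,-\theta)$ of angle $\gamma=\pi-\arctan\theta$. Let $s_0=\sin(\gamma/2)<1$, and fix $0<c<\frac12$ with $s_0(1+c)<1$. Let $G$ be the circular sector formed by the points of the section within distance $c$ of $q$. Let $\Gamma$ be its two straight sides, and let $\Gamma'\subset\Gamma$ be the part at distance $\ge c/4$ from $q$.

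Let $Y$ be a real normalized spherical harmonic of large degree $d$ on $S^{n-1}$. The two forms of the function $U(r,y)Y(x/r)$ are
\[
a(U)=\int_G\Big(|\nabla U|^2+\frac{d(d+n-2)}{r^2}U^2\Big)r^{n-1},\qquad b(U)=\int_\Gamma U^2r^{n-1}.
\]
Let $\kappa$ be the minimum of $a/b$ among functions vanishing on the circular arc, and let $U$ be a minimizer with $b(U)=1$.

Let $\xi$ be the coordinate along the inner bisector at $q$, and test with a cutoff of the edge wave $e^{-d\xi}$. As $d\to\infty$, its forms are $(1+o(1))\tan(\gamma/2)$ and $(1+o(1))/(d\cos(\gamma/2))$. Together with the trace inequality, this gives
\[
1\ls\kappa\le(s_0+o(1))\,d.
\]

Next we show that $U$ decays away from $q$. Choose a smooth vector field $F$ on $\overline G$ with $|F|\le1$, $F\cdot\nu\ge0$ on $\Gamma$ and $F=\nu$ on $\Gamma'$. For $V$ vanishing on the arc, the divergence theorem gives
\[
\int_{\Gamma'}V^2r^{n-1}\le\int_G(2|V||\nabla V|+CV^2)r^{n-1}\le\frac{1+c+o(1)}d\,a(V).
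\]
So $\kappa\int_{\Gamma'}V^2r^{n-1}\le s_1a(V)$ for large $d$, with a fixed $s_1<1$. Take $V=e^\phi U$ with $\phi=\eta d\,(\dist(\cdot,q)-c/4)_+$. Testing the equation for $U$ with $e^{2\phi}U$, we get
\[
a(V)=\kappa\,b(V)+\int_G|\nabla\phi|^2V^2r^{n-1}\le\kappa+\big(s_1+\eta^2(1+c)^2\big)a(V).
\]
For small fixed $\eta$ this gives $a(V)\ls d$. Hence $U$ is $O(e^{-c'd})$ in $H^1$ at distance $\ge c/2$ from $q$, for some $c'>0$.

Let $\chi_1(r,y)$ equal $1$ within distance $c/2$ of $q$ and vanish beyond distance $3c/4$. Put $\tilde v=\chi_1UY$. The only errors in the equation for $\tilde v$ involve $\nabla\chi_1$. So $\|\tilde v\|_{L^2(\partial D_\theta)}\approx1$ and
\begin{equation}\label{edge}
\Big|\int_{D_\theta}\nabla\tilde v\cdot\nabla w-\kappa\int_{\partial D_\theta}\tilde vw\Big|\ls e^{-c'd}\|w\|_{H^1(D_\theta\cap B(0,2))}.
\end{equation}

We now describe stage $j$. Suppose that $h^{(j-1)}$ is radial, concave on the unit ball, and constant for $|x|\le R_{j-1}$. We start with $R_0=1$. Choose $\theta=\theta_j$ as small as the earlier stages require, and smaller than $\theta_{j-1}$. Then take $\la$ large and $d=\lceil K\log\la\rceil$. For $\la\le\mu\le2\la$ put
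\[
R(\mu)=\kappa/\mu,\qquad h_\mu=h^{(j-1)}+\theta\big(R_{j-1}-\max(|x|,R(\mu))\big)_+.
\]
The function $h_\mu$ is concave on the unit ball, and the increment is $O(\theta)$ in $W^{1,\infty}$. We have $\la^{-1}\ls R(\mu)\ls\la^{-1}\log\la$. Near a point $z_0$ of the axis, independent of $\mu$, the domain $\Omega_{h_\mu}$ coincides with $z_0+R(\mu)D_\theta$.

If $K$ is large depending on $\theta$, rescaling \eqref{edge} gives (b). With $\chi$ as in the previous subsection, the field
\[
W_\mu(z)=-\mu^{-1}\chi\big(|z-z_0|/2R(\la)\big)(z-z_0)
\]
preserves the cone with apex $z_0$ and dilates its flat top. It satisfies (a).

Take $\mu$ from Lemma \ref{lemA}, and set $h^{(j)}=h_\mu$ and $R_j=R(\mu)$. We have $|E_\mu|\ls(\la^{-1}\log^2\la)^n$. By \eqref{avg} and \eqref{holder}, some eigenfunction satisfies
\[
\|e_k\|_{L^p}\gs\la^{n(\frac12-\frac1p)}(\log\la)^{-n-\frac12},\qquad2\le p\le\infty.
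\]
The limit $h$ is concave on the unit ball and $\Omega_0=Z$, so $\Omega_h$ is convex.\qed

\section{Appendix: Proof of Lemma \ref{lemK}}

By \eqref{Homega} and the Gauss equation, covariant derivatives on $S$ satisfy
\begin{equation}\label{geom}
\nabla^k\nu=O(\omega^{-1})\ \ (k\ge1),\qquad\nabla^kx=O(\omega^{-1})\ \ (k\ge2),\qquad\nabla^k\mathrm{Rm}=O(\omega^{-2})\ \ (k\ge0).
\end{equation}
Here $x$ is the position vector in $\R^{n+1}$, and $|x-z|$ always denotes Euclidean distance. Each $y\in S$ has a neighborhood $U_y$ that is a graph over the unit ball of $T_yS$, with uniform bounds on all derivatives. So the Sobolev and elliptic estimates hold uniformly on these patches.

Fix $y$. An \emph{amplitude} is a function $a\in C_0^\infty(U_y)$ with uniformly bounded derivatives of each order. For $\zeta\in T_yS$ define the wave packet
\[
\phi_{\zeta,a}(x)=e^{i\zeta\cdot(x-y)}a(x).
\]
In the graph coordinates the phase is linear. If $a(y)=1$, Fourier inversion therefore gives
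\begin{equation}\label{delta}
B_b(x,y)=(2\pi)^{-n}\int_{T_yS}B_b\phi_{\zeta,a}(x)\,d\zeta.
\end{equation}

\noindent\emph{Step 1: packets follow geodesics.}
Let $|\zeta|\le2\omega$ and $z(t)=\exp_y(t\zeta)$. We claim that
\begin{equation}\label{packet}
|e^{it\Delta/2}\phi_{\zeta,a}(x)|\le C_N\langle x-z(t)\rangle^{-N},\qquad|t|\le1.
\end{equation}
Write $e^{it\Delta/2}\phi_{\zeta,a}=e^{i\varphi}v$, with $\varphi=\dot z\cdot(x-z)+t|\zeta|^2/2$. Put $q=\dot z\cdot\nu(x)$ and $X=\nabla\varphi=\dot z-q\nu(x)$. Then $v|_{t=0}=a$, and a direct computation gives
\[
i\big(\partial_t+\nabla_X+\tfrac12\dv X\big)v+\tfrac12\Delta v=Vv,\qquad V=\ddot z\cdot(x-z)-\tfrac12q^2.
\]

Let $\rho=\langle x-z(t)\rangle$. Since $q=\dot z\cdot(\nu(x)-\nu(z))$, we have $q=O(\rho)$. By \eqref{geom}, all derivatives of $q$ are $O(1)$. The vector $\ddot z$ is $O(\omega)$ and parallel to $\nu(z)$, so its component tangent to $S$ at $x$ is $O(\rho)$. Using \eqref{geom} again, we obtain for all $k\ge1$
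\[
|\nabla^kV|\ls\rho,\qquad|\nabla^kX|\ls1.
\]
Moreover $|X|\le2\omega$ and $|\nabla\rho|\le1$. Since $X-\dot z=-q\nu$, we also have $|(\partial_t+\nabla_X)\rho|\le|q|\ls\rho$.

Apply $\nabla^k$ to the equation. The curvature terms from the commutators with $\Delta$ and $\nabla_X$ have bounded coefficients, by \eqref{geom}. So the tensor $\nabla^kv$ solves the same equation, up to an error bounded by
\[
C\sum_{l\le k}|\nabla^lv|+C\rho\sum_{l<k}|\nabla^lv|.
\]
The potential $V$ is real and $\nabla_X+\frac12\dv X$ is skew-adjoint. Hence
\[
\Big|\frac d{dt}\|\rho^j\nabla^kv\|^2\Big|\ls\|\rho^j\nabla^kv\|\Big(j\|\rho^{j-1}\nabla^{k+1}v\|+\sum_{l\le k}\|\rho^j\nabla^lv\|+\sum_{l<k}\|\rho^{j+1}\nabla^lv\|\Big).
\]
Thus $\mathcal E_N=\sum_{j+k\le N}\|\rho^j\nabla^kv\|^2$ satisfies $|\mathcal E_N'|\ls\mathcal E_N$, and $\mathcal E_N(0)\ls1$. Gronwall's inequality and the Sobolev inequality on the patches give \eqref{packet}.

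For arbitrary $\zeta$, the conservation of $\|(1-\Delta)^ne^{it\Delta/2}\phi_{\zeta,a}\|$ gives the cruder bound
\begin{equation}\label{crude}
|e^{it\Delta/2}\phi_{\zeta,a}|\ls\langle\zeta\rangle^{2n}.
\end{equation}

\noindent\emph{Step 2: only $|\zeta|$ near $\omega$ matters.}
Let $D=\langle|\zeta|-\omega\rangle$, and suppose that $||\zeta|-\omega|\ge1$. On $U_y$ put
\[
Q=\omega^2-|\nabla(\zeta\cdot x)|^2=\omega^2-|\zeta|^2+(\zeta\cdot\nu(x))^2.
\]
The last term is at most $4\eps_0^2|\zeta|^2/\omega^2$, and its derivatives are $O(|\zeta|^2/\omega^2)$. Also $|\zeta|^2/\omega^2\ls(\omega+|\zeta|)D$. So for small $\eps_0$ we have $|Q|\approx(\omega+|\zeta|)D$ and $|\nabla^kQ|\ls|Q|$. It follows that
\[
\phi_{\zeta,a}=(\Delta+\omega^2)\phi_{\zeta,a/Q}+\phi_{\zeta,a_1},
\]
where $Da/Q$ and $Da_1$ are amplitudes. Integration by parts in $t$ gives $B_b(\Delta+\omega^2)=2iB_{b'}$.

Iterating $N$ times, we see that $B_b\phi_{\zeta,a}$ is $D^{-N}$ times a finite sum of terms $B_{b^{(l)}}\phi_{\zeta,\tilde a}$, with amplitudes $\tilde a$. This is trivially true also when $||\zeta|-\omega|<1$.

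\smallskip
\noindent\emph{Step 3: summation.}
By Step 2 and \eqref{crude}, the integrand in \eqref{delta} is $O(D^{-N}\langle\zeta\rangle^{2n})$. This proves the lemma when $\omega=1$. In general, it shows that the region $|\zeta|\notin[\omega/2,2\omega]$, where $D\gs\omega+|\zeta|$, contributes $O(\omega^{-1})$.

Now let $b$ vanish on $[-\frac14,\frac14]$, and write $\zeta=s\vartheta$ with $|\vartheta|=1$. By Steps 1 and 2, the remaining region contributes at most a constant times
\[
\int_{\omega/2}^{2\omega}\langle s-\omega\rangle^{-N}\int_{\frac14\le|t|\le1}\int_{|\vartheta|=1}\langle x-\exp_y(ts\vartheta)\rangle^{-N}s^{n-1}\,d\vartheta\,dt\,ds.
\]
For fixed $s$, change variables to $\xi=ts\vartheta$. The measure $s^{n-1}d\vartheta\,dt$ becomes comparable to $\omega^{-1}d\xi$. So the contribution is
\[
\ls\omega^{-1}\int_{|\xi|\le2\omega}\langle x-\exp_y\xi\rangle^{-N}d\xi.
\]
Along a geodesic of length at most $2\omega$, a parallel frame turns by $O(\eps_0)$ in $\R^{n+1}$, and the sectional curvatures are $O(\eps_0^2\omega^{-2})$. By the Jacobi equation, $d\exp_y$ is within $O(\eps_0)$ of the inclusion $T_yS\subset\R^{n+1}$ on the ball $|\xi|\le2\omega$. So $\exp_y$ is a bi-Lipschitz map of this ball into $\R^{n+1}$, and the last integral is $O(1)$. This proves the lemma.\qed

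\end{document}
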